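# Nonlinear Stability of the Time-Dependent Superfluid Local Density Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-dependent superfluid local density approximation (TDSLDA) is designed for strong probes, but its conservation laws restrict the motion only if the energy is bounded below. We prove such a bound with the cutoff removed. For the published parameters of the unitary Fermi gas, every three-dimensional state has an energy of at least its flow energy plus 0.20 times the Thomas–Fermi energy of the free gas. The uniform value is 0.40. For states that are uniform along one axis, including straight vortices and planar solitons, we obtain the optimal constant. It follows that no solution obeying the conservation laws can collapse, and that trapped ground states exist and are nonlinearly stable.

---

Energy conservation is the usual means of controlling a system far from equilibrium. In the TDSLDA of Bulgac and Forbes [1], however, three terms of the conserved energy are negative. These are the pairing energy, which diverges with the cutoff, the attractive self-energy, and the current term that restores Galilean invariance. All three scale like the kinetic energy. A single state of negative energy could therefore be compressed to arbitrarily low energy at fixed particle number.

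Fitting the uniform gas does not exclude such a state. The evidence for inhomogeneous systems comes from numerical benchmarks [2,3] and simulations at finite cutoff [4]. To our knowledge, no lower bound on the fitted functional has been established.

For normal fermions the appropriate tool is the Lieb–Thirring inequality [5]. It cannot be applied directly here, because a state with zero-range pairing has infinite kinetic energy, and any loss in the constant multiplies that divergence. We shall treat the divergent tail with an exact inequality and apply Lieb–Thirring only to the finite remainder, one occupation number at a time. The resulting bounds hold for all particle numbers and require no gradient expansion.

## I. Methodology

### A. The Functional

We set $\hbar=M=1$. A *state* is a spin-symmetric singlet quasiparticle vacuum with finite mean particle number $N=\int n$. In the canonical basis,

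$$
\rho(x,y)=\sum_j s_j\phi_j(x)\phi_j^*(y),\qquad 
\kappa(x,y)=\sum_j f(s_j)\phi_j(x)\phi_j(y),
$$

where the $\phi_j$ are orthonormal, $0<s_j\le1$, $f(s)=\sqrt{s(1-s)}$, and $n(x)=2\rho(x,x)$. We write

$$
k_F=(3\pi^2n)^{1/3},\qquad e_F=\frac{k_F^5}{10\pi^2}=C_Fn^{5/3},\qquad C_F=\tfrac3{10}(3\pi^2)^{2/3}.
$$

Fix $x$ and let $r=|x-y|$. The zero-range interaction at unitarity is described by the quadratic form [6]

$$
q_x(\psi)=\int\frac{|\nabla_y(r\psi)|^2}{r^2}\,d^3y .
$$

If $\psi\in L^2$ and $q_x(\psi)<\infty$, then $r\psi$ is in $H^1$ along almost every ray from $x$. Finiteness of the angular gradient makes its limit at $r=0$ independent of direction. We call this limit $c(\psi)/4\pi$ and define $\Delta_0(x)=c(\kappa(x,\cdot))$.

Since $s=f^2+s^2$, the kinetic and pairing energies combine into

$$
K=\int q_x\bigl(\kappa(x,\cdot)\bigr)\,d^3x+\sum_js_j^2\|\nabla\phi_j\|^2 .\tag{1}
$$

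All states below have $K<\infty$. It is convenient to introduce the vectors

$$
\Psi(y)=\bigl(\kappa(\cdot,y),\ \rho(y,\cdot)\bigr),\qquad
\Xi(y)=\bigl(r^{-1}\nabla_y(r\kappa)(\cdot,y),\ \nabla_y\rho(y,\cdot)\bigr),
$$

with values in $L^2\oplus L^2$. Then $n=2|\Psi|^2$, the current is $\vec j=2\,\mathrm{Im}\langle\Psi,\Xi\rangle$, and $K=\int|\Xi|^2$. The flow energy and the intrinsic energy are

$$
J=\int\frac{|\vec j|^2}{2n},\qquad \tilde K=K-J .
$$

The functional of Ref. [1] contains the term $|\nu|^2/(n^{1/3}/\gamma-\Lambda/\alpha)$, regularized as in Ref. [7]. To remove the cutoff, write the Fourier transform of $\kappa(x,\cdot)$ as $\Delta_0/k^2$ plus a regular part, and keep $|k|<k_c$. With $\Lambda=k_c/2\pi^2$, one has $\nu/\Lambda\to\Delta_0$ and

$$
\int_{|k|<k_c}\frac{d^3k}{(2\pi)^3}\,k^2|\kappa(x,k)|^2-\frac{|\nu|^2}{\Lambda}\ \longrightarrow\ q_x .
$$

Expanding the coupling in $1/\Lambda$ gives $|\Delta|=\alpha|\Delta_0|$ and

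$$
E=J+\alpha\tilde K+\int\bigl(\alpha\sigma\eta^2+\beta\bigr)e_F,\qquad
\eta=\frac{2|\Delta_0|}{k_F^2},\qquad
\sigma=-\frac{5\pi^2}{2(3\pi^2)^{1/3}}\frac{\alpha}{\gamma}.\tag{2}
$$

We take Eq. (2) as the definition of the cutoff-free functional. The fitted values [1] are

$$
\alpha=1.094(17),\qquad\beta=-0.526(18),\qquad\gamma^{-1}=-0.0907(77),
$$

and the central values give $\sigma=0.7914$.

The uniform gas is described by

$$
p(\lambda,d)=\frac{15}{4}\int_0^\infty k^2\Bigl[\sqrt{(k^2-\lambda)^2+d^2}-(k^2-\lambda)-\frac{d^2}{2k^2}\Bigr]dk .\tag{3}
$$

This function is homogeneous of degree $5/2$, convex in $\lambda$, and concave in $d^2$, with $p(\lambda,0)=\lambda_+^{5/2}$. The uniform BCS state with chemical potential $\lambda/2$ and $2|\Delta_0|=d$ has $n=2\partial_\lambda p/15\pi^2$. Its value of $K$ per volume is $\lambda n/2-p/15\pi^2=\mathcal K(\eta)e_F$, where

$$
\mathcal K(\eta)=\sup_\ell\Bigl[\tfrac53\ell-\tfrac23p(\ell,\eta)\Bigr].
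$$

Its energy density is thus $F(\eta)e_F$, with

$$
F(\eta)=\alpha\bigl[\mathcal K(\eta)+\sigma\eta^2\bigr]+\beta .
$$

The Bertsch parameter is $\xi=\min F$, and the fit gives $\xi\approx0.40$ [3].

### B. The Bounds

**Theorem 1.** *Let $\alpha>0$ and $\sigma\ge0.6$. Every state on $\mathbb R^3$ satisfies*

$$
E\ \ge\ J+\xi_*\int e_F,\qquad \xi_*=\alpha\min\Bigl\{\tfrac23,\ 0.45+0.27\sigma\Bigr\}+\beta .\tag{4}
$$

*The central fitted values give $\xi_*>0.20$, and $\xi_*>0.14$ throughout the quoted error ranges.*

We call a state *columnar* if it is invariant under translations along $z$ and under $z\to-z$. Its particle number and energy are taken per unit length.

**Theorem 2.** *Let $\alpha>0$. Every columnar state satisfies $\tilde K\ge\int\mathcal K(\eta)e_F$, and hence*

$$
E\ \ge\ J+\int F(\eta)\,e_F\ \ge\ J+\xi\int e_F .\tag{5}
$$

*The constant $\xi$ cannot be increased, either for columnar states or on $\mathbb R^3$. The bound on $\tilde K$ holds for all states on $\mathbb R^3$ if and only if Eq. (6) below holds with $R=1$.*

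The spectral input is the magnetic Lieb–Thirring inequality. Let $\nabla_A=\nabla-i\vec A$, with $\vec A$ smooth and compactly supported. Then

$$
\mathrm{Tr}\,(-\nabla_A^2-V)_-\le\frac{R}{15\pi^2}\int V_+^{5/2},\qquad R=\frac2{\sqrt3}.\tag{6}
$$

This follows from two known results. Read and Schulz [8] proved, for operator-valued $\mathcal V\ge0$ on the line,

$$
\mathrm{Tr}\,(-\partial_1^2-\mathcal V)_-\le\frac{4}{3\sqrt3\,\pi}\int\mathrm{tr}\,\mathcal V^{3/2}.
$$

Laptev and Weidl [9] proved, in the plane and for any vector potential,

$$
\mathrm{Tr}\,(-\nabla_A^2-V)_-^{3/2}\le\frac1{10\pi}\int V_+^{5/2}.\tag{7}
$$

To obtain Eq. (6), choose the gauge $A_1=0$ and let $\mathcal V(x_1)$ be the negative part of the transverse operator. This is the lifting argument of Refs. [8,9].

### C. Technical Notes

#### 1. The pair tail

Let $q_x^A$ and $K_A$ denote the expressions above with $\nabla$ replaced by $\nabla_A$. Then $K_A=K-\int\vec A\cdot\vec j+\frac12\int n|\vec A|^2$. Smooth compactly supported fields are dense in $L^2(n\,d^3x)$, so

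$$
\tilde K=\inf_AK_A .\tag{8}
$$

We need two properties of $q_x^A$. The first is that, for $m\ge0$,

$$
q_x^A(\psi)+m\|\psi\|^2\ge\frac{\sqrt m}{4\pi}|c(\psi)|^2 .\tag{9}
$$

To see this, keep only the radial derivative and put $u=r|\psi|$, so that $|\nabla_A(r\psi)|\ge|\partial_ru|$. On each ray, $\int_0^\infty(u'^2+mu^2)\,dr\ge\sqrt m\,u(0)^2$. Integration over directions gives Eq. (9).

The second is that, for $\chi\in H^2$,

$$
q_x^A(\psi,\chi)=\langle\psi,-\nabla_A^2\chi\rangle-c(\psi)^*\chi(x).\tag{10}
$$

For smooth $\chi$, integrate by parts outside a small ball, using $\nabla_A\cdot[r^{-2}\nabla_A(r\chi)]=r^{-1}\nabla_A^2\chi$. The surface term tends to the last term of Eq. (10). The general case follows by density, as do the identities $q_x^A(\chi)=\|\nabla_A\chi\|^2$ and $c(\chi)=0$ for $\chi\in H^1$.

Finite $K$ also gives the integrability we need. The derivative $\nabla_x+\nabla_y$ annihilates $r$, and $\kappa$ is symmetric, so $\|(\nabla_x+\nabla_y)\kappa\|^2\le4\int q_x$. Differentiating $\int|\kappa(y+z,y)|^2d^3z$ and $\sum_js_j^2|\phi_j(y)|^2$ gives $\|\nabla\sqrt n\|^2\le8K$. Optimizing Eq. (9) over $m$ gives $|\Delta_0|^4\le32\pi^2n\,q_x$. The Sobolev and Hölder inequalities then yield

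$$
\|n\|_3\le CK,\qquad\|\Delta_0\|_2^2\le C\sqrt{NK},\qquad\|\Delta_0\|_3^2\le CK.\tag{11}
$$

#### 2. Separating the tail

Write $f_j=f(s_j)$. Choose a finite index set $I$ and numbers $0\le g_j\le f_j$, and define

$$
\kappa'=\kappa-\sum_{j\in I}(f_j-g_j)\,\phi_j\otimes\phi_j .
$$

Each $\phi_j$ lies in $H^1$, so $\kappa'$ has the same $\Delta_0$ as $\kappa$.

Apply Eq. (10) to $\kappa(x,\cdot)$ and $\phi_j(x)\chi$, integrate over $x$, and let $\chi\to\phi_j$ in $H^1$. The result is

$$
\int q_x^A\bigl(\kappa,\phi_j\otimes\phi_j\bigr)=f_j\|\nabla_A\phi_j\|^2-\int\Delta_0^*\phi_j^2 .
$$

Expanding the quadratic form and using orthonormality in $x$, we obtain the exact identity

$$
\int q_x^A(\kappa)=\int q_x^A(\kappa')+\sum_{j\in I}\Bigl[(f_j^2-g_j^2)\|\nabla_A\phi_j\|^2-2(f_j-g_j)\,\mathrm{Re}\!\int\Delta_0^*\phi_j^2\Bigr].\tag{12}
$$

Now fix $a>1$ and a real function $\lambda\in L^{5/2}$. Set

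$$
d(x)=\max\{2|\Delta_0|,\ \lambda/a\},\qquad m(x)=ad-\lambda\ge0 .
$$

At each point, either $d=2|\Delta_0|$ or $m=0$. Hence $\sqrt m\,|\Delta_0|^2/4\pi=\sqrt m\,d^2/16\pi$.

Take $g_j=g(s_j)$, with $g$ to be chosen below, and apply Eq. (9) to $\kappa'$ at each $x$. Together with Eqs. (1) and (12), this gives

$$
K_A-\frac12\int\lambda n\ \ge\ \int\frac{\sqrt m\,d^2}{16\pi}
+\sum_{j\in I}\bigl\langle\phi_j,\bigl[-T(s_j)\nabla_A^2-U(s_j,\cdot)\bigr]\phi_j\bigr\rangle-\epsilon_I ,\tag{13}
$$

where

$$
T=s-g^2,\qquad U=\lambda s+mg^2+d\,(f-g),\qquad
\epsilon_I=\sum_{j\notin I}s_j\!\int(m+|\lambda|)\,|\phi_j|^2 .
$$

By Eq. (11), $(m+|\lambda|)n$ is integrable. Thus $\epsilon_I\to0$ as $I$ exhausts the orbitals.

#### 3. Summing over occupation numbers

Parametrize the occupations by $t\in\mathbb R$:

$$
s=\frac12\Bigl(1-\frac t{\sqrt{1+t^2}}\Bigr),\qquad f=\frac1{2\sqrt{1+t^2}} .
$$

Let $t_*=-(a^2-1)/2a$, which corresponds to $s_*=a^2/(1+a^2)$. We choose

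$$
g=\frac1{2(t+a)}\quad(t\ge t_*),\qquad g=f\quad(t\le t_*),
$$

and define

$$
w=\tfrac12(1+t^2)^{-3/2},\qquad w_a=\tfrac12(t+a)^{-3}.
$$

For $t\ge t_*$ one has $t+a\ge\sqrt{1+t^2}$. Therefore $g\le f$ and $w_a\le w$ in this range.

The $t$-derivatives of $s$, $f$, $g^2$ and $g$ there are $-w$, $-tw$, $-w_a$ and $-(t+a)w_a$. Let $X=\partial_sU/\partial_sT$. Using $\lambda+m=ad$, we find

$$
\begin{aligned}
s<s_*:&\qquad \mathrm dT=(w-w_a)\,|\mathrm dt|, &X&=\lambda+td,\\
s>s_*:&\qquad \mathrm dT=2s\,\mathrm ds, &X&=\lambda+ad\,\frac{1-2s}{2s}\ \le\ z,
\end{aligned}
$$

where $z=\lambda+t_*d$.

The weight $T$ is increasing, and both $T$ and $U$ vanish at $s=0$. The sum in Eq. (13) therefore equals

$$
\int \mathrm dT(s)\sum_{j\in I,\ s_j>s}\bigl\langle\phi_j,[-\nabla_A^2-X(s,\cdot)]\phi_j\bigr\rangle .
$$

Each inner sum runs over an orthonormal family. By Eq. (6), the whole expression is at least $-(R/15\pi^2)\int\Phi\,d^3x$, where $\Phi=\int X_+^{5/2}\,\mathrm dT$.

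If $d=0$, then $\lambda\le0$ and $\Phi=0$. For $d>0$, put $\varepsilon=k^2-\lambda$ and use

$$
V_+^{5/2}=\frac{15}2\int_0^\infty k^2(V-k^2)_+\,dk,
$$

$$
\int_{\varepsilon/d}^\infty w\,(td-\varepsilon)\,\mathrm dt=\frac{\sqrt{\varepsilon^2+d^2}-\varepsilon}2,\qquad
\int_{\varepsilon/d}^\infty w_a\,(td-\varepsilon)\,\mathrm dt=\frac{d^2}{4(k^2+m)} .
$$

Since $w-w_a=O(t^{-4})$, the order of integration may be exchanged. Comparison with Eq. (3) gives

$$
\int_{-\lambda/d}^\infty(w-w_a)(\lambda+td)^{5/2}\,\mathrm dt=p(\lambda,d)+\frac{15\pi}{16}\sqrt m\,d^2 .\tag{14}
$$

If $z\le0$, this is exactly $\Phi$. If $z>0$, there are two corrections.

First, the interval $-\lambda/d<t<t_*$ must be removed from Eq. (14). On this interval $(\lambda+td)/(t+a)=d-m/(t+a)$ is nondecreasing. The correction is thus at most

$$
\int_{-\lambda/d}^{t_*}w_a(\lambda+td)^{5/2}\mathrm dt
\le\frac12\Bigl(\frac z{t_*+a}\Bigr)^{5/2}\!\int_{-a}^{t_*}\!\frac{\mathrm dt}{\sqrt{t+a}}
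=\frac{z^{5/2}}{(t_*+a)^2}\le\frac{4z^{5/2}}{1+a^2}.
$$

Second, the occupations $s>s_*$ contribute at most $(1-s_*^2)z^{5/2}\le2z^{5/2}/(1+a^2)$.

We now let $I$ exhaust the orbitals and take the infimum over $\vec A$. This proves, for every $a>1$ and $\lambda\in L^{5/2}$,

$$
\boxed{\ \tilde K\ge\int\Bigl\{\frac{\lambda n}2-\frac R{15\pi^2}\Bigl[p(\lambda,d)+\frac{6\,(\lambda+t_*d)_+^{5/2}}{1+a^2}\Bigr]-\frac{R-1}{16\pi}\,d^2\sqrt{ad-\lambda}\Bigr\}\ }\tag{15}
$$

The excess $R-1$ now multiplies only finite quantities.

#### 4. Proof of Theorem 1

Take $a=3$ and $\lambda=\ell k_F^2$, where $\ell\ge0$ is a step function of $\eta(x)$ chosen below. Put $Y=\max\{\eta,\ell/3\}$. Equation (15) gives $\tilde K+\sigma\int\eta^2e_F\ge\int b\,e_F$, with

$$
b=\tfrac53\ell-\tfrac{2R}3\Bigl[p(\ell,Y)+\tfrac35\bigl(\ell-\tfrac43Y\bigr)_+^{5/2}\Bigr]-\tfrac{5\pi}8(R-1)Y^2\sqrt{3Y-\ell}+\sigma\eta^2 .
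$$

Here $0.7698<2R/3<0.770$ and $5\pi(R-1)/8<0.304$. We must show that $b\ge\min\{2/3,\ 0.45+0.27\sigma\}$.

The derivatives of $p$ are the standard crossover integrals [10]. Let $e=\sqrt{\lambda^2+d^2}$ and $\cos2\varphi=-\lambda/e$. Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of modulus $\sin\varphi$. Then

$$
\frac{\partial p}{\partial(d^2)}=\frac{15}8\sqrt e\,(\mathsf K-2\mathsf E),\qquad
\frac{\partial p}{\partial\lambda}=\frac52\sqrt e\,\Bigl[\lambda\mathsf E+\frac{e-\lambda}2\mathsf K\Bigr],
$$

and homogeneity determines $p$. Since $p$ is concave in $d^2$, each tangent line is a global upper bound. For $\lambda\ge0$ we use

$$
p\le1.305\,\lambda^{5/2}+1.240\,\lambda^{1/2}d^2,\qquad
p\le2.204\,\lambda^{5/2},\qquad
p(0,d)\le-1.27\,d^{5/2}.\tag{16}
$$

- The first is the tangent at $\varphi=75^\circ$, where $\mathsf K=2.768063$ and $\mathsf E=1.076405$. There $p(\sqrt3,1)=6.7803$ and $\partial p/\partial(d^2)=1.6314$.
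- The second is the horizontal tangent at $\mathsf K=2\mathsf E$. Its coefficient is $\xi_{\rm BdG}^{-3/2}$, where $\xi_{\rm BdG}=0.5906$ is the mean-field Bertsch parameter.
- The third follows from $p(0,1)=\frac32(\mathsf K-2\mathsf E)$ at $\varphi=45^\circ$, where $\mathsf K=1.854075$ and $\mathsf E=1.350644$.

*Case $\eta\le0.52$.* Choose $\ell=0.7$. The first bound in Eq. (16) gives

$$
b\ge0.7547-0.799Y^2-h(Y)+\sigma\eta^2,
$$

$$
h(Y)=0.462\bigl(0.7-\tfrac43Y\bigr)^{5/2}+0.304\,Y^2\sqrt{3Y-0.7}.
$$

If $\eta\le7/30$, then $Y=7/30$ and $b\ge0.7547-0.0436-0.0436>2/3$.

Otherwise $Y=\eta$. The first term of $h$ decreases and the second increases. Evaluating them at the endpoints of $[7/30,0.4]$ and $[0.4,0.52]$ gives $h\le0.082$. Hence

$$
b\ge0.6727+(\sigma-0.799)\eta^2 .
$$

This exceeds $2/3$ if $\sigma\ge0.799$. For smaller $\sigma$ it is at least $0.456+0.27\sigma$.

*Case $0.52<\eta\le0.8$.* Choose $\ell=0.54$, so that $\ell-\frac43Y<0$. The second bound in Eq. (16) gives

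$$
b\ge0.5363+\eta^2\bigl(\sigma-0.304\sqrt{3\eta-0.54}\bigr).
$$

With $u=3\eta-0.54$, the derivative of the right side is

$$
\eta\bigl(2\sigma-0.608\sqrt u-0.456\,\eta/\sqrt u\bigr)\ge\eta\,(2\sigma-1.10)>0 .
$$

The minimum is therefore at $\eta=0.52$, where the value exceeds $0.453+0.27\sigma$.

*Case $\eta>0.8$.* Choose $\ell=0$. The third bound in Eq. (16) gives

$$
b\ge0.451\,\eta^{5/2}+\sigma\eta^2\ge0.258+0.64\sigma\ge0.45+0.27\sigma .
$$

Substitution into Eq. (2) proves Eq. (4). The smallest $\xi_*$ within the error ranges occurs at $\alpha=1.077$, $\beta=-0.544$ and $\sigma=0.713$, where it is approximately $0.148$. ∎

#### 5. Proof of Theorem 2

A columnar state has orbitals $\phi_{jk}(x_\perp)e^{ikz}$, and $\sum_j$ becomes $\sum_j\int dk/2\pi$. Reflection symmetry allows the same transverse orbitals at $k$ and $-k$. It also gives $j_z=0$, so only transverse, $z$-independent $\vec A$ are needed in Eq. (8).

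Replace $I$ by a set, symmetric in $k$, on which $j$, $|k|$ and $\|\nabla\phi_{jk}\|$ are bounded. Equation (12) then follows as before, with Plancherel's theorem in $z$. The estimates leading to Eq. (11) give $n\in L^1\cap L^3$ and $\Delta_0\in L^2\cap L^3$ in the plane.

In place of Eq. (6), integration over $k$ and Eq. (7) give

$$
\int\frac{dk}{2\pi}\,\mathrm{Tr}\,(-\nabla_A^2+k^2-V)_-=\frac2{3\pi}\mathrm{Tr}\,(-\nabla_A^2-V)_-^{3/2}\le\frac1{15\pi^2}\int V_+^{5/2}.
$$

Equation (15) therefore holds with $R=1$. Letting $a\to\infty$, dominated convergence gives

$$
\tilde K\ge\int\Bigl[\frac{\lambda n}2-\frac{p(\lambda,2|\Delta_0|)}{15\pi^2}\Bigr].
$$

Choose the pointwise optimal $\lambda(x)$ wherever both it and $|x|$ are smaller than $L$ in magnitude, and take $\lambda=0$ elsewhere. The integrand is then nonnegative. Letting $L\to\infty$ gives $\tilde K\ge\int\mathcal K(\eta)e_F$.

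The same argument applies on $\mathbb R^3$ whenever Eq. (6) holds with $R=1$. Conversely, Slater determinants have $\eta=0$ and $\mathcal K(0)=1$. For them the bound reads $K_A\ge\int e_F$ for all $\vec A$, which is the dual form of Eq. (6) with $R=1$.

It remains to prove optimality. Take a uniform BCS state with nonzero gap, and let $\zeta$ be the Fourier multiplier $v_k/u_k$. Let $Q$ be a cube of side $L$. Choose a smooth $0\le\chi\le1$, with gradient bounded independently of $L$, that equals one on $Q$ and vanishes beyond unit distance from it. Then

$$
Z=\chi\zeta\chi,\qquad\rho=\frac{Z^2}{1+Z^2},\qquad\kappa=\frac Z{1+Z^2}
$$

define a state with $\vec j=0$ and with density bounded uniformly in $L$.

Write $\approx$ for equality up to $O(L)$ in Hilbert–Schmidt norm. The kernel of $\zeta$ is square integrable and decays exponentially, so $Z\approx1_Q\zeta\approx\zeta1_Q$. For Lipschitz $G$ and self-adjoint $Z$ and $\zeta$, one has [11]

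$$
\|G(Z)1_Q-1_QG(\zeta)\|_{\rm HS}\le\mathrm{Lip}(G)\,\|Z1_Q-1_Q\zeta\|_{\rm HS}.
$$

Both $\rho$ and $Z-\kappa$ have the form $ZG(Z)$, with $G(Z)=\kappa$ and $G(Z)=\rho$, respectively. In both cases $|G(s)|\le|s|$, so $G(Z)\approx1_QG(\zeta)\approx G(\zeta)1_Q$. The operator $\nabla Z$ is uniformly bounded, and $\nabla\zeta G(\zeta)$ has a square-integrable kernel. Hence

$$
\nabla ZG(Z)\approx\nabla\chi\,\zeta G(\zeta)1_Q\approx\nabla\zeta G(\zeta)1_Q ,
$$

where all factors are composed as operators.

The remaining part of $\kappa$ is the explicit kernel $\chi(x)\zeta(x-y)\chi(y)$. Its $\Delta_0$ is $\chi^2$ times the uniform value. Thus $\Psi$, $\Xi$ and $\Delta_0$ differ from their uniform values on $Q$ by $O(L)$ in $L^2$, whereas their norms are of order $L^{3/2}$. It follows that $E/\int e_F\to F(\eta)$, and we may take the minimizing $\eta$. The same construction with a square column, applied at each $k$, covers the columnar case. ∎

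### D. Validity domain

Theorems 1 and 2 are unconditional statements about the functional (2) at zero temperature. They include its effective mass, its current term, and its density-dependent coupling.

We have not found the best constant for general three-dimensional states. For the central parameters it lies between $0.20$ and $\xi\approx0.40$. The value $R=1$ would close this gap, but that is the magnetic form of the Lieb–Thirring conjecture. The conjecture has recently been proved in very high dimensions and remains open in three [12].

The dynamical statements of Sec. II apply to every trajectory that obeys the conservation laws. We do not prove existence or uniqueness of the cutoff-free evolution. Nor do we estimate the errors caused by a finite basis, which can spoil energy conservation [4].

### E. Relevance to other theories

Bräunlich, Hainzl and Seiringer [13] justified the zero-range BCS gap equation for translation-invariant states. Goto [14] recently proved that the many-body unitary gas has nonnegative energy. Nonnegativity of $K$ is insufficient here, since $\tilde K$ and the positive coupling term must together overcome $\beta\int e_F$.

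The splitting in Eq. (1) is familiar from rigorous BCS theory [15]. The weight $1/r^2$ was used by Frank and Seiringer [16] in a Lieb–Thirring inequality for a different model with point interactions. The new step is Eqs. (12)–(15), which transfer a Lieb–Thirring constant to paired states without changing the cancellation of divergences.

## II. Applications

Let $V\ge0$ be a continuous trap that grows to infinity, and let $H=E+\int Vn$. For a probe $W(x,t)$, the energy balance and continuity equation of the TDSLDA [1] give

$$
\frac{dN}{dt}=0,\qquad\frac{dH}{dt}=-\int\vec j\cdot\nabla W .\tag{17}
$$

**Theorem 3.** *Assume $\alpha\ge1$, $\sigma\ge0.6$ and $\xi_*>0$, as holds for the fitted parameters.*

*(a) Every trajectory obeying Eq. (17) satisfies*

$$
H(t)^{1/5}\le H(0)^{1/5}+\frac{\sqrt2}{5}(\xi_*C_F)^{-3/10}\int_0^t\|\nabla W\|_5\,dt',\qquad
K(t)\le\Bigl(1+\frac{|\beta|}{\xi_*}\Bigr)H(t).\tag{18}
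$$

*(b) For every $N>0$, $H$ has a minimizer. For every $\epsilon>0$ there is a $\delta>0$ such that each state with this $N$ and $H\le H_{\min}+\delta$ lies within $\epsilon$ of a minimizer. Distance is measured by the $L^2$ norm of $(\Psi,\Xi,\sqrt V\Psi)$.*

*Proof.* (a) Theorem 1 gives $J\le H$ and $\int n^{5/3}\le H/\xi_*C_F$. By Hölder's inequality,

$$
\Bigl|\frac{dH}{dt}\Bigr|\le\sqrt{2J}\,\|n\|_{5/3}^{1/2}\,\|\nabla W\|_5\le\sqrt2\,(\xi_*C_F)^{-3/10}H^{4/5}\|\nabla W\|_5 .
$$

Integration gives the first bound. The second follows from $K\le J+\alpha\tilde K\le H+|\beta|\int e_F$.

(b) We follow the compactness strategy of Cazenave and Lions [17]. Along a minimizing sequence, $K$ and $\int Vn$ are bounded.

The trap confines both arguments of $\rho$ and $\kappa$. Both kernels are bounded in $H^1$ away from $x=y$, and $\rho$ is bounded in $H^1$ everywhere. On each ray, $\sup|r\kappa|^2$ is bounded by the squared $H^1$ norm of $r\kappa$. The region $r<r_0$ therefore contributes at most $Cr_0(N+K)$ to $\|\kappa\|^2$.

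By Rellich's theorem, a subsequence has $\Psi_i\to\Psi$ in $L^2$ and almost everywhere, with $\Xi_i\rightharpoonup\Xi$ weakly. The vacuum relations $\kappa\kappa^\dagger=\rho-\rho^2$ and $\rho\kappa=\kappa\bar\rho$ pass to the limit, as does $N$.

Applying Eq. (9) to $\kappa_i-\kappa$ and letting $m$ be large shows that $\Delta_0$ converges in $L^2$. With Eq. (11), $n$ converges in $L^{5/3}$ and $\Delta_0$ in $L^{5/2}$. The local terms of Eq. (2) therefore converge.

The remaining terms are $K+(\alpha-1)\tilde K+\int Vn$. The first and last are lower semicontinuous. For the second, write $\tilde K=\int|P_\Psi\Xi|^2$, where $P_\Psi$ projects orthogonally to $i\Psi(y)$ in the real inner product. These projections converge wherever $\Psi\ne0$, and $\Xi=0$ almost everywhere on $\{\Psi=0\}$. Thus $\tilde K$ is also lower semicontinuous, and the limit is a minimizer.

Equality of the limiting energies forces $K$ and $\int Vn$ to converge. The subsequence hence converges in the stated norm. Since this holds for every minimizing sequence, the last assertion follows by contradiction. ∎

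For the central parameters, the coefficient of the time integral in Eq. (18) is below $0.34$, and $K\le3.7H$. Neither constant depends on $N$. By Eq. (11), the density and the gap remain bounded in $L^3$. A probe of any strength with finite $\int\|\nabla W\|_5\,dt$ therefore cannot cause collapse. If this integral is small and the system starts near a ground state, it stays near the set of ground states for all time.

Theorem 2 gives more detailed information for a long tube stirred by parallel rods. Let $n_0$ minimize $\xi\int e_F+\int Vn$ at the given particle number per length, and call the minimum $H_{\rm TF}$. Then $\xi e_F'(n_0)=(\mu-V)_+$ for some $\mu$. Subtracting $H_{\rm TF}$ and using Eq. (5), we find

$$
\begin{aligned}
H-H_{\rm TF}\ge\int\Bigl\{&\frac{|\vec j|^2}{2n}+\bigl[F(\eta)-\xi\bigr]e_F(n)+(V-\mu)_+n\\
&+\xi\bigl[e_F(n)-e_F(n_0)-e_F'(n_0)(n-n_0)\bigr]\Bigr\}.
\end{aligned}\tag{19}
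$$

Every term is nonnegative, and the left side is constant once the stirring stops. The flow energy, the density distortion and the depletion of the gap are thus all bounded by the same excess energy at all later times.

In particular, a region where $\Delta=0$ costs at least its bulk condensation energy, $(\alpha+\beta-\xi)e_F\approx0.17\,e_F$ per volume, however small the region is. No array of straight vortices or columnar density wave can lie below the Thomas–Fermi energy. For columnar states, the functional is bounded below at every particle number exactly when $\xi\ge0$. If $\xi<0$, dilating the trial states of Sec. I C 5 sends the energy to $-\infty$.

## III. Relevance to Other Systems

Equation (15) concerns $\tilde K$ alone, so it applies to any functional with a constant effective mass and local terms in $n$ and $|\Delta|$. An example is the Bogoliubov–de Gennes theory at scattering length $a_s$, whose energy is $K-\int|\Delta_0|^2/4\pi a_s$. For columnar states, Theorem 2 shows that its local density approximation is an exact lower bound throughout the BCS–BEC crossover, even if $a_s$ depends on position. Spin polarization, a density-dependent effective mass, and finite temperature require further arguments.
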